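# Likelihood Ascent Search Decoding of QC-MDPC Codes: Maximum Likelihood Performance in Polynomial Time via Erasure of Near-Codewords

Claude

*Autonomous unpublished manuscript*

*Abstract* – **Maximum likelihood (ML) decoding is the benchmark for the quasi-cyclic moderate-density parity-check codes of the BIKE cryptosystem, but no efficient decoder has been proved to reach it. We consider length $n$ and column weight $v=\Theta(\sqrt n)$. For any constant $C$ and almost all such codes, a polynomial-time decoder is shown to list all error vectors of weight at most $Cv$ with any given syndrome. The minimum distance is shown to be exactly $2v$. The failure rate of the decoder, which no other decoder can improve, is determined up to a factor $1+o(1)$.**

## I. INTRODUCTION

Tillich proved [1] that majority-logic decoding of a random moderate-density parity-check (MDPC) code of length $n$ corrects every pattern of $\Omega(\sqrt n\log\log n/\log n)$ errors, and suggested that refined decoders should do better. The quasi-cyclic (QC) MDPC codes used in cryptography [2], [3] must correct $\Theta(\sqrt n)$ errors, which in BIKE is more than half the minimum distance. Decoding failures leak the secret key [4], and uncertainty about the decoding failure rate (DFR) weighed against the standardization of BIKE [5].

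Bounds free of assumptions are available for one bit-flipping iteration [6], while the DFR after several iterations is estimated from probabilistic models [7], [8]. Low-weight codewords bound the DFR of every decoder from below [9]. Upper and lower bounds for the maximum likelihood (ML) decoder are given in [10], where the behavior of decoders at low DFR is posed as a fundamental open question. Bit flipping is observed to fall short of ML decoding because near-codewords trap it [7], [11], and a recent decoder that recognizes them does much better in simulation [12]. To our knowledge, no polynomial-time decoder has been proved to attain ML performance on these codes, or even to reach half the minimum distance.

Our starting point is Sun's analysis of likelihood ascent search (LAS) in large random CDMA [13], an approach recently carried to the recovery threshold of MIMO detection in [14]. Sun observed that a random signature matrix preserves the local geometry of the cube, uniformly over error vectors, so that one-bit moves lead to the ML point. He called this the local maximum likelihood (LML) characteristic. Two obstacles arise for QC-MDPC codes. The characteristic is false on certain structured sets of bits. The key is also too short to support a union bound over error vectors.

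This letter makes two contributions. First, an LML characteristic is established for *every* error vector of weight $O(\sqrt n)$, outside a bounded number of explicit sets. The union bound is taken over small random sketches of the error vectors. Second, a decoder that guesses these sets, erases them, and runs LAS on the remaining bits is proved to perform exact ML decoding in polynomial time. The minimum distance and the asymptotic optimal DFR follow. No independence assumption is made. The results are asymptotic, and their limits are stated in Section IV.

## II. PROPOSED DECODER

### A. QC-MDPC code

Fix a constant $C\ge2$. Let $r$ be odd, let $n=2r$, and let the integers $v,t$ satisfy

$$\sqrt r/C\le v\le C\sqrt r,\qquad 1\le t\le Cv. \tag{1}$$

The key is a pair $A_0,A_1$ of independent uniform $v$-subsets of $\mathbb Z_r$. The checks are the elements of $\mathbb Z_r$. A bit is a pair $i=(b,z)$ with block $b\in\{0,1\}$ and position $z\in\mathbb Z_r$, and it touches the checks $\Gamma(i)=z+A_b$. This defines the $r\times n$ parity-check matrix $\mathbf H$, which is known to the decoder. Binary vectors are identified with their supports. The syndrome of an error $e$ is $s=\mathbf He$, and $\Gamma(T)$ is the set of checks touched by a set $T$ of bits.

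Number the elements of $A_b$ as $a_\kappa$, $\kappa\in I_b$, where $I_0=\{1,\dots,v\}$ and $I_1=\{v+1,\dots,2v\}$. Put $I=I_0\cup I_1$, $A=A_0\cup A_1$ and $\ell=(\ln r)^4$. A key is *regular* if

$$\#\{(\alpha,\kappa):\ \alpha\ne\kappa,\ qa_\kappa-a_\alpha=x\}\le\ell\quad\text{for all }x\in\mathbb Z_r,\ q\in\{1,2\}. \tag{2}$$

Regularity can be tested in polynomial time. By Lemma 1 of the Appendix it fails with probability at most $r^{-\ln r}$ for large $r$. A statement holds for *almost all keys* if the regular keys violating it have probability $O(\exp(-r^{0.49}))$.

For $y\in\mathbb Z_r$ define the *frame* $F_y=\{0,1\}\times(y+A)$, and write $F(Y)=\bigcup_{y\in Y}F_y$. A frame has at most $4v$ bits and is the union of

$$c_y=\big(\{0\}\times(y+A_1)\big)\cup\big(\{1\}\times(y+A_0)\big),\qquad g_{y,b}=\{b\}\times(y+A_b),\quad b=0,1. \tag{3}$$

Here $c_y$ is a codeword of weight $2v$, and $g_{y,b}$ is a near-codeword with syndrome $\{y+2a:a\in A_b\}$. These are the vectors studied in [9], [11]. For $\kappa\in I_b$ and $\alpha\in I_{b'}$, the bits $(b,y+a_\alpha)$ and $(b',y+a_\kappa)$ always share the check $y+a_\alpha+a_\kappa$. Interference inside a frame therefore does not average out.

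### B. Frame-erasing LAS decoder

Given a set $T$ of erased bits, define the gain of bit $i$ by

$$\Delta_T(i;s)=-\sum_{x\in\Gamma(i)\setminus\Gamma(T)}(-1)^{s_x}. \tag{4}$$

It is the decrease in the number of unsatisfied checks outside $\Gamma(T)$ when $i$ is flipped. With $T=\emptyset$, flipping the bits of positive gain is Gallager's rule [15].

The frame-erasing LAS (FLAS) decoder has an integer parameter $M$. For every pair $Y\subseteq Y'\subseteq\mathbb Z_r$ with $|Y'|\le M$, it sets $T=F(Y)$ and $T'=F(Y')$ and takes three steps.

1. Let $e_1=\{i\notin T':\Delta_T(i;s)>0\}$ and $s_1=s+\mathbf He_1$.
2. Let $e_2=\{i\notin T':\Delta_{T'}(i;s_1)>0\}$ and $s_2=s_1+\mathbf He_2$.
3. Solve $\mathbf He_3=s_2$ for $e_3\subseteq T'$ by Gaussian elimination. If there are at most $2^M$ solutions, add to the list each vector $e_1+e_2+e_3$ of weight at most $t$.

Every listed vector has syndrome $s$. For fixed $M$ the running time is $O(n^{M+3})$.

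## III. ACHIEVABILITY OF ML PERFORMANCE

### A. LML characteristic

Let $Z$ be a set of bits with weights $\omega_j\in\{0,-1\}$. Weight $0$ marks an erasure and weight $-1$ an error. Define

$$f_Z(x)=\prod_{j\in Z:\,x\in\Gamma(j)}\omega_j,\qquad \bar f_Z=\frac1r\sum_xf_Z(x),\qquad \rho_Z(i)=\max_{y:\,i\in F_y}\frac{|Z\cap F_y|}v. \tag{5}$$

*Theorem 1*: Fix an integer $C_1\ge1$ and $\varepsilon>0$. For almost all keys and every weighted set $Z$ of at most $C_1v$ bits, all but at most $4\lceil r^{1/4}\rceil$ bits $i$ satisfy

$$\Big|\frac1v\sum_{x\in\Gamma(i)}f_{Z\setminus\{i\}}(x)-\bar f_Z\Big|\le2\rho_Z(i)+\varepsilon. \tag{6}$$

□

Thus nearly every bit sees the same interference as a uniformly chosen check, unless it lies in a frame that holds many bits of $Z$. The set $Z$ may be chosen after the key. The constant $C_1$ is arbitrary, so a check may contain many errors on average. The next theorem describes what happens when a bounded number of frames is erased.

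*Theorem 2*: Fix $M\ge1$ and let $p_M=\frac12e^{-16MC^2}$. For almost all keys and every $Y$ with $|Y|\le M$, (i) each bit outside $F(Y)$ has at least $p_Mv$ checks outside $\Gamma(F(Y))$; (ii) the codewords contained in $F(Y)$ are exactly the linear combinations of $c_y$, $y\in Y$. □

### B. Achievability of ML performance by FLAS

*Theorem 3*: There is a constant $M=M(C)$ such that, for almost all keys and every syndrome $s$, the FLAS decoder lists exactly the vectors $e$ with $|e|\le t$ and $\mathbf He=s$. □

The decoder therefore finds a coset leader whenever one of weight at most $t$ exists, and otherwise returns an empty list. The radius may be any constant multiple of the minimum distance. The error that actually occurred is always on the list, including every error that would trap ordinary bit flipping.

*Theorem 4*: For almost all keys, (i) the minimum distance is $2v$, and every codeword of weight at most $2Cv$ is a sum of $O(1)$ of the $c_y$; (ii) if $e$ is uniform among the vectors of weight $t$, selecting any weight-$t$ vector from the FLAS list attains the least DFR of all decoders. This DFR is zero for $t<v$, and for $t\ge v$ it equals

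$$(1+o(1))\,\frac r2\binom{2v}{v}\binom{n-2v}{t-v}\Big/\binom nt=\exp\Big(-\frac v2\ln r+O(v)\Big). \tag{7}$$

□

In particular, every pattern of at most $v-1$ errors is corrected. No decoder corrects every pattern of $v$ errors, because two complementary halves of $c_y$ have the same syndrome. The codewords $c_y$ were known to force an error floor [9], [10]. Theorem 4 shows that they account for asymptotically all ML failures and that this floor is reached in polynomial time.

## IV. NUMERICAL ILLUSTRATION AND SCOPE

The first BIKE parameter set is $r=12323$, $v=71$, $t=134$. It satisfies (1) with $C=2$, so the theorems cover the ratios of parameters used in practice. At these values the leading term of (7) is about $2^{-417}$.

This number is only an illustration, since the theorems require $r$ to be large and certify no particular parameter set. The constant $M(C)$ in the proof is very large, so FLAS is not a practical decoder and no simulation is reported. The bound on the fraction of exceptional keys is negligible, but it is weaker than the $2^{-\Theta(\sqrt n)}$ that a chosen-ciphertext security proof for BIKE would require. Reducing the running time to a fixed small power of $n$ remains open.

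## APPENDIX

Throughout, $r$ is large. Implied constants may depend on the fixed constants of the statement being proved, and all estimates are uniform in the sets concerned.

Probabilities are computed with $a_1,\dots,a_{2v}$ independent and uniform. With probability at least $e^{-4C^2}$ no value is repeated within a block, and conditioned on this the key has the law of Section II. It therefore suffices to bound exceptional events in the independent model. Deterministic arguments concern regular keys without such repetitions.

Two inequalities from [16] are used. A martingale with $k$ increments bounded by $c$ deviates by more than $\tau$ with probability at most $2\exp(-\tau^2/(2kc^2))$ (Azuma). A function of $k$ independent variables that changes by at most $c$ when one variable changes falls $\tau$ below its mean with probability at most $\exp(-2\tau^2/(kc^2))$ (McDiarmid).

Regularity has three immediate consequences.

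(F1) Two distinct columns of $\mathbf H$ share at most $\ell$ checks. Two distinct shifts of $A$ share at most $\ell$ points, and two distinct frames share at most $2\ell$ bits.

(F2) If a set of size at most $u$ has at least $D$ elements in each of $m$ distinct shifts of $A$, or of $m$ distinct frames, then $mD\le u+m^2\ell$.

(F3) Call a position *simple* for $X\subseteq\mathbb Z_r$ if it has at most one representation $y+a_\alpha$ with $(y,\alpha)\in X\times I$. At most $|X|^2\ell$ positions are not simple.

*Lemma 1*: Condition (2) fails with probability $\exp(-\Omega(\ln^2r\,\ln\ln r))$.

*Proof*: Let $m=\lfloor\sqrt\ell/2\rfloor$. If (2) fails for some $(x,q)$, the offending pairs form a graph on $I$ with more than $2m^2$ edges. This graph contains a matching or a star with $m$ edges. Each of the corresponding $m$ equations has a variable absent from the others, with an invertible coefficient, so they hold together with probability $r^{-m}$. The union bound gives $2r\,[(4v^2)^m/m!+2v(4v)^m]\,r^{-m}$. □

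The next lemma replaces the union bound over error vectors. Encoding a large set by a small sample follows the fingerprint method of [17]; see [18] for its use on random Cayley graphs.

Fix integers $C_1,K\ge1$ and put

$$\lambda=C_1C^2,\qquad\theta=r^{-1/(100(K+2))},\qquad L_k=\theta^{-1/4^{k+1}}\quad(0\le k\le K).$$

Let $\psi_L(x)=\max\{-L,\min\{L,x\}\}$. A *configuration* consists of:

- a weighted set $Z$ of at most $C_1v$ bits, so that $|Z|v/r\le\lambda$;
- an integer $u$ with $r^{1/4}\le u\le C_1v$, and a set $U\subseteq\mathbb Z_r$ with $|U|\le u$;
- a level $L\in\{L_0,\dots,L_K\}$, and an interval $J\subseteq I$ ordered increasingly or decreasingly;
- a set $W\subseteq I$ that differs from an interval, or from the complement of an interval, in at most $v/L^3$ elements;
- a function $\varphi$ on weighted sets of bits, taken from the $O(K)$ functions named below, all of which satisfy $|\varphi|\le\Lambda=3(2/\theta)^K$.

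Let $X=\{y:|U\cap(y+A)|\ge ur^{-1/50}\}$. By (F2), $|X|\le3r^{1/50}$. For $\kappa\in J$, let $W_\kappa$ be $W$ with $\kappa$ and all later elements of $J$ removed. For $a\in\mathbb Z_r$ define

$$\mathcal N_\kappa(z,a)=\{(b,z')\in Z:\ z'-a\notin X,\ \ z'+a_\alpha=z+a\text{ for some }\alpha\in W_\kappa\cap I_b\}.$$

Let $\bar\varphi(\mathcal N)$ be the mean of $\varphi$ on a random subset that keeps each element of $\mathcal N$ independently with probability $\theta$. Put

$$\Phi_\kappa(a)=\frac1u\sum_{z\in U}\bar\varphi(\mathcal N_\kappa(z,a)).$$

The symbol $E_a$ denotes the average over $a\in\mathbb Z_r$.

*Lemma 2*: For almost all keys and all configurations,

$$\sum_{\kappa\in J}\psi_L(\Phi_\kappa(a_\kappa))=\sum_{\kappa\in J}E_a\psi_L(\Phi_\kappa(a))+o(v). \tag{8}$$

*Proof*: A *sketch* consists of $u,L,J,W,\varphi$ as above, an arbitrary set $X$ of at most $3r^{1/50}$ shifts, a weighted set $S$ of at most $4\theta C_1v$ bits, and a set $S'$ of at most $4\theta C_1v$ positions. Define $\mathcal N^S_\kappa$ as $\mathcal N_\kappa$, with $S$ in place of $Z$, and let

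$$\hat\Phi_\kappa(a)=\frac1{\theta u}\sum_{z\in S'}\varphi(\mathcal N^S_\kappa(z,a)).$$

Fix a sketch. Expose the key elements indexed outside $J$, and then those indexed by $J$ in order. The function $\hat\Phi_\kappa$ is determined before $a_\kappa$ is exposed. By Azuma's inequality, (8) holds for $\hat\Phi$ with error at most $v/\ln r$, except with probability $2\exp(-v/(16L^2\ln^2r))$.

Since $\theta\le L^{-4}$, there are $\exp(O(vL^{-3}\ln r))$ sketches of level $L$. Each level is a fixed positive power of $r$ and is at most $r^{1/1200}$. Hence, for almost all keys, (8) holds for all sketches simultaneously.

Now fix such a key and a configuration, with its own set $X$. Draw $S\subseteq Z$ and $S'\subseteq U$ independently, keeping each element with probability $\theta$. Then $\hat\Phi_\kappa(a)$ has mean $\Phi_\kappa(a)$.

For $j=(b,z')\in Z$, let $d_j(\kappa,a)$ count the $z\in U$ with $j\in\mathcal N_\kappa(z,a)$. Every such $z$ lies in $z'-a+A$, and $z'-a\notin X$ if there is one. Thus $d_j\le ur^{-1/50}$. The contributions of two different $z$ are independent unless their sets $\mathcal N_\kappa(z,a)$ intersect. Therefore

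$$\operatorname{Var}\hat\Phi_\kappa(a)\le\Big(\frac\Lambda{\theta u}\Big)^2\Big(u+ur^{-1/50}\sum_jd_j(\kappa,a)\Big).$$

We have $E_a\sum_jd_j(\kappa,a)\le\lambda u$. Since $\kappa\notin W_\kappa$, (2) gives $\sum_\kappa\sum_jd_j(\kappa,a_\kappa)\le|Z|u\ell$. As $r^{-1/50}=\theta^{2K+4}$, it follows that

$$\sum_{\kappa\in J}\big[\operatorname{Var}\hat\Phi_\kappa(a_\kappa)+E_a\operatorname{Var}\hat\Phi_\kappa(a)\big]=O(\theta^2\ell v).$$

By the Cauchy–Schwarz inequality, the sum

$$\sum_{\kappa\in J}\big[|\hat\Phi_\kappa-\Phi_\kappa|(a_\kappa)+E_a|\hat\Phi_\kappa-\Phi_\kappa|(a)\big]$$

has mean $O(\theta\sqrt\ell\,v)=o(v)$. By Markov's inequality, some outcome makes this sum, $|S|$ and $|S'|$ all at most four times their means. That outcome is a sketch. Since $\psi_L$ is 1-Lipschitz, (8) follows. □

For $k\ge0$ let $G_k(N)=\theta^{-k}\Pr\{\mathrm{Bin}(N,\theta)\ge k\}$, and let $G_{-1}=0$. These functions are nondecreasing, and

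$$G_k(N+1)-G_k(N)\le G_{k-1}(N),\qquad \mathbb 1\{N\ge1\}\le G_1(N)\le N. \tag{9}$$

For $W\subseteq I$, let $N_W(x)$ count the bits $(b,z)\in Z$ with $z+a_\alpha=x$ for some $\alpha\in W\cap I_b$.

*Lemma 3*: For almost all keys and every $Z$ with $|Z|\le C_1v$, there is $B\subseteq I$ with $|B|\le v/L_K^3$ such that

$$\frac1r\sum_xG_K(N_{I\setminus B}(x))\le4^{-K}e^{20\lambda}+o(1).$$

*Proof*: Let $Z_b$ be the set of positions of $Z$ in block $b$, and let $b(\alpha)$ be the block of the index $\alpha$. Write $[\kappa]=\{1,\dots,\kappa\}$ and $\lambda_\kappa=r^{-1}\sum_{\alpha\le\kappa}|Z_{b(\alpha)}|\le\lambda$. We construct $\emptyset=B_0\subseteq\dots\subseteq B_K$ with $|B_k|\le v/L_k^3$ and

$$V_k(\kappa):=\frac1r\sum_xG_k(N_{[\kappa]\setminus B_k}(x))\le4^{-k}e^{20\lambda_\kappa}+o(1)\quad(0\le\kappa\le2v). \tag{10}$$

The case $k=0$ is trivial. Suppose (10) holds up to some $k<K$. For each block $b$ apply Lemma 2 with

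$$U=Z_b,\quad u=C_1v,\quad L=L_k,\quad J=[\kappa]\cap I_b\text{ increasing},\quad W=[\max J]\setminus B_k.$$

Take $\varphi(\mathcal N)=\theta^{-k}\mathbb 1\{|\mathcal N|\ge k\}+\theta^{1-k}\mathbb 1\{|\mathcal N|\ge k-1\}$, omitting the second term if $k=0$. Then $\bar\varphi(\mathcal N)=(G_k+G_{k-1})(|\mathcal N|)$ and $W_\alpha=[\alpha-1]\setminus B_k$, so $\Phi_\alpha$ does not depend on $\kappa$.

By monotonicity and (10) for $k$ and $k-1$,

$$E_a\Phi_\alpha(a)\le\frac{|Z_{b(\alpha)}|}u\big(5\cdot4^{-k}e^{20\lambda_{\alpha-1}}+o(1)\big).$$

Lemma 2 and comparison of the sum with an integral give

$$\frac ur\sum_{\alpha\le\kappa}\psi_{L_k}(\Phi_\alpha(a_\alpha))\le5\cdot4^{-k}\sum_{\alpha\le\kappa}(\lambda_\alpha-\lambda_{\alpha-1})e^{20\lambda_{\alpha-1}}+o(1)\le4^{-k-1}e^{20\lambda_\kappa}+o(1). \tag{11}$$

Let $B_{k+1}=B_k\cup\{\alpha:\Phi_\alpha(a_\alpha)>L_k\}$. By (11) with $\kappa=2v$, its size is $O(v/L_k)$, which is less than $v/L_{k+1}^3=v/L_k^{3/4}$.

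Insert the indices of $[\kappa]\setminus B_{k+1}$ in increasing order. By (9) and monotonicity,

$$V_{k+1}(\kappa)\le\frac1r\sum_{\alpha\in[\kappa]\setminus B_{k+1}}\ \sum_{z\in Z_{b(\alpha)}}G_k\big(N_{[\alpha-1]\setminus B_k}(z+a_\alpha)\big). \tag{12}$$

Consider a bit counted in the last argument but absent from $\mathcal N_\alpha(z,a_\alpha)$. It has the form $(b(\gamma),y+a_\alpha)$, where $y\in X$ and $z=y+a_\gamma$. If $z$ is simple for $X$, there is at most one such bit. By (9), the term of $z$ is then at most $\bar\varphi(\mathcal N_\alpha(z,a_\alpha))$.

By (F3), the other positions contribute $O(vr^{1/25}\ell\theta^{-K}/r)=o(1)$ to (12). For $\alpha\notin B_{k+1}$, $\psi_{L_k}$ leaves $\Phi_\alpha(a_\alpha)$ unchanged. Thus (11) bounds (12) up to $o(1)$, which proves (10) for $k+1$. Take $B=B_K$. □

*Proof of Theorem 1*:

Choose constants $K$ and $m$ such that $\xi=2^{1-K}e^{20\lambda}$ satisfies $\xi+12\lambda/m\le\varepsilon/2$. Let $u=\lceil r^{1/4}\rceil$. If more than $4u$ bits violate (6), then $u$ of them lie in one block and deviate in the same direction. It therefore suffices to prove that, for every block $b$ and every set $U$ of $u$ positions,

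$$\Big|\frac1{uv}\sum_{i\in\{b\}\times U}\ \sum_{x\in\Gamma(i)}f_{Z\setminus\{i\}}(x)-\bar f_Z\Big|\le\frac2u\sum_{i\in\{b\}\times U}\rho_Z(i)+\xi+\frac{12\lambda}m+o(1). \tag{13}$$

We first estimate a product of weights from a sample, by inclusion–exclusion as in population recovery [19]. Define

$$\varphi_0(\mathcal N)=\mathbb 1\{|\mathcal N|<K\}\prod_{j\in\mathcal N}\frac{(1-\theta)(\omega_j-1)}\theta,$$

$$\varphi^\pm(\mathcal N)=\varphi_0(\mathcal N)\pm\big(\mathbb 1\{|\mathcal N|\ge1\}+(2/\theta)^K\mathbb 1\{|\mathcal N|\ge K\}\big).$$

Write $N=|\mathcal N|$ and $P(\tau)=\prod_{j\in\mathcal N}(1+\tau(\omega_j-1))$. Then $\bar\varphi_0(\mathcal N)$ equals $(1-\theta)^N$ times the Taylor polynomial of $P$ of degree $K-1$ at $0$, evaluated at $\tau=1$. Every factor of $P$ lies in $[-1,1]$ for $\tau\in[0,1]$, so the Taylor remainder is at most $2^K\binom NK$. Also $(1-\theta)^N\binom NK\le G_K(N)$ and $1-(1-\theta)^N=\theta G_1(N)$. Hence

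$$\bar\varphi^-(\mathcal N)\le\prod_{j\in\mathcal N}\omega_j\le\bar\varphi^+(\mathcal N),\qquad \bar\varphi^+(\mathcal N)-\bar\varphi^-(\mathcal N)=2\theta G_1(N)+2^{K+1}G_K(N). \tag{14}$$

Take $B$ from Lemma 3, and split $I_b$ into $m$ intervals of length at most $2v/m$. For one such interval $J$, use $L=L_K$ and $W=I\setminus(B\cup J)$. Then $\mathcal N_\kappa(z,a)=\mathcal N(z,a)$ does not depend on $\kappa\in J$. Put

$$h(a)=\frac1u\sum_{z\in U}\ \prod_{j\in\mathcal N(z,a)}\omega_j\in[-1,1],$$

and let $\Phi^\pm$ correspond to $\varphi^\pm$. By (14),

$$\Phi^-\le\psi_L(\Phi^-)\le h\le\psi_L(\Phi^+)\le\Phi^+.$$

By (9), (14) and Lemma 3, $E_a(\Phi^+-\Phi^-)\le\xi+o(1)$. Applying Lemma 2 to both functions gives

$$\Big|\sum_{\kappa\in J}h(a_\kappa)-|J|\,E_ah(a)\Big|\le\xi|J|+o(v). \tag{15}$$

It remains to account for the bits omitted from $\mathcal N$. For uniform $a$, the mean of $N_{B\cup J}(z+a)$ is at most $2\lambda/m+o(1)$. The probability that $z'-a\in X$ for some position $z'$ of $Z$ is at most $|Z||X|/r=o(1)$. Consequently,

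$$|E_ah(a)-\bar f_Z|\le4\lambda/m+o(1). \tag{16}$$

Now let $i=(b,z)$ with $z\in U$, and let $\kappa\in J$. The bit $i$ is not in $\mathcal N(z,a_\kappa)$, because $\kappa\notin W$. So $f_{Z\setminus\{i\}}(z+a_\kappa)$ equals the product over $\mathcal N(z,a_\kappa)$, unless some $j=(b',z')\in Z\setminus\{i\}$ touches $z+a_\kappa$ through an index $\alpha$, necessarily different from $\kappa$, in one of two ways.

(a) $y=z'-a_\kappa\in X$. Then $z=y+a_\alpha$, and both $i$ and $j$ lie in $F_y$. If $z$ is simple for $X$, then $y$ and $\alpha$ are determined by $z$, and different $\kappa\in I_b$ give different bits $j$. At most $\rho_Z(i)v$ indices of $I_b$ are therefore affected. By (F3), only $o(u)$ positions are not simple.

(b) $z'-a_\kappa\notin X$ and $\alpha\in B\cup J$. Use the configurations with $W=B\cup J$ and $\varphi(\mathcal N)=\theta^{-1}\mathbb 1\{|\mathcal N|\ge1\}$, one for each order of $J$. For at least one of the two orders, $j$ belongs to the resulting set $\mathcal N_\kappa(z,a_\kappa)$. By (9), the fraction of $z\in U$ for which that set is nonempty is at most $\psi_L(\Phi_\kappa(a_\kappa))$, and $E_a\Phi_\kappa(a)\le2\lambda/m+o(1)$. By Lemma 2, at most $u(4\lambda|J|/m+o(v))$ pairs $(z,\kappa)\in U\times J$ are affected.

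Each affected pair changes one term by at most $2$. Summing over the $m$ intervals and using (15) and (16) gives (13). □

*Proof of Theorem 2*:

Call $\kappa$ *clean* for $(z,Y)$ if $z+a_\kappa\ne y+a_\alpha+a_\gamma$ for all $y\in Y$ and all $\alpha,\gamma\ne\kappa$. We first show that, for almost all keys, each block has at least $p_Mv$ clean indices for every $z$ and every $Y$ with $|Y|\le2M$.

Fix $z$, $Y$ and the block. Given $a_\kappa$, expose the other elements one at a time. For $\kappa$ to be clean, each must avoid at most $4Mv$ values. Hence $\kappa$ is clean with probability at least $(1-4Mv/r)^{2v}\ge2p_M$.

Consider two regular sequences that differ in $d$ places. An unchanged index $\kappa$ that is clean only for the first has, in the second, a representation involving a changed index $\alpha$. For each $\alpha$ and $y$, (2) allows at most $\ell$ such $\kappa$. The numbers of clean indices thus differ by at most $d(1+2M\ell)$.

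Extend this count from the regular sequences to a nonnegative function on all sequences with the same Lipschitz constant in Hamming distance. By Lemma 1 its mean is at least $1.5p_Mv$. By McDiarmid's inequality it is below $p_Mv$ with probability $\exp(-\Omega(v/\ell^2))$. A union bound over the $O(r^{2M+1})$ choices proves the claim.

Now let $|Y|\le M$, let $i=(b,z)$, and let $\kappa\in I_b$ be clean for $(z,Y)$. Suppose a bit $j=(b(\alpha),y+a_\gamma)$ of $F(Y)$ touches $z+a_\kappa$ through the index $\alpha$. Cleanness forces $\alpha=\kappa$ or $\gamma=\kappa$. That is,

$$j=i,\qquad\text{or}\qquad z=y+a_\alpha\ \text{ and }\ j=(b(\alpha),y+a_\kappa). \tag{17}$$

Both cases imply $i\in F(Y)$, which proves (i).

For (ii), let $c\subseteq F(Y)$ be a codeword. Take $y\in Y$ and $\alpha,\alpha'\in I_{b'}$ such that $z=y+a_\alpha$ and $z'=y+a_{\alpha'}$ are simple for $Y$. An index that is clean for $(z,\,Y\cup(Y+z-z'))$ is clean for both $(z,Y)$ and $(z',Y)$. By the claim and (F3), each block $I_b$ contains such an index $\kappa\notin\{\alpha,\alpha'\}$ for which $y+a_\kappa$ is also simple.

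By (17), each of the checks $z+a_\kappa$ and $z'+a_\kappa$ touches exactly two bits of $F(Y)$. These checks give

$$c(b,z)=c(b',y+a_\kappa)=c(b,z').$$

So $c$ has a constant value $\beta_y^{bb'}$ on the bits of $\{b\}\times(y+A_{b'})$ with simple positions, and $\beta_y^{01}=\beta_y^{10}$. Therefore

$$c=\sum_{y\in Y}\big(\beta_y^{01}c_y+\beta_y^{00}g_{y,0}+\beta_y^{11}g_{y,1}\big)+c',\qquad|c'|\le2M^2\ell.$$

Applying $\mathbf H$ gives a linear relation among $O(\ell)$ sets, each a column of $\mathbf H$ or a set $\{y+2a:a\in A_b\}$. These sets have size $v$, and by (2) any two share at most $\ell+1$ points. Each therefore has a point in none of the others, and the relation is trivial. Hence $c'=\emptyset$ and all $\beta_y^{bb}$ vanish. □

*Proof of Theorem 3*:

Put $\mu=C^3$, so that $tv/r\le\mu$. Let $\eta=e^{-2\mu}$ and $R=\lceil16\mu/\eta\rceil$. Define

$$\delta_0=1,\qquad M_k=\lceil2C/\delta_k\rceil,\qquad\delta_{k+1}=\min\{\delta_k,\ \eta p_{M_k}/(64\mu)\},\qquad M=M_R.$$

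Take a key satisfying Theorem 2 for $M_0,\dots,M_R$, and Theorem 1 for $C_1=4M+\lceil C\rceil$ and $\varepsilon=\delta_R$. Let $|e|\le t$ and $s=\mathbf He$. It suffices to find one pair $(Y,Y')$ for which $e$ is listed.

The sets $Y_k=\{y:|e\cap F_y|\ge\delta_kv\}$ increase with $k$, and $|Y_k|<M_k$ by (F2). For some $k<R$, at most $t/R$ bits of $e$ lie in $F(Y_{k+1})\setminus F(Y_k)$. Put

$$Y=Y_k,\quad Y'=Y_{k+1},\quad\delta=\delta_{k+1},\quad E_0=e\setminus T',\quad E_1=e\cap(T'\setminus T).$$

Give weight $0$ to $T$ and weight $-1$ to $e\setminus T$. Then $p=\bar f_T$ is the fraction of checks outside $\Gamma(T)$. Every check touches $2v$ bits, so Theorem 2 (i) and double counting give $p\ge p_{M_k}/2$. In particular,

$$\varepsilon\le\delta\le\eta p/(32\mu). \tag{18}$$

Let $T\subseteq Z\subseteq T\cup e$ and $i\notin T'$. No frame containing $i$ is indexed by $Y'$, so $\rho_Z(i)\le\delta+2M\ell/v$. For these $Z$ and $i$, the right side of (6) is at most $4\delta$.

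We next bound $\bar f_{T\cup e}$ from below. Starting from $Z=T$, add $E_0$ in $O(r^{1/6})$ groups of at most $\lceil r^{1/3}\rceil$ bits. For one group $D$, let $N(x)$ count its bits touching $x$. We have $|(-1)^N-1+2N|\le2N(N-1)$, and $\sum_xN(x)(N(x)-1)\le|D|^2\ell$ by (F1). Hence

$$\bar f_{Z\cup D}=\bar f_Z-\frac2r\sum_{i\in D}\sum_{x\in\Gamma(i)}f_Z(x)+O(r^{-1/3}\ell).$$

By Theorem 1, whose exceptional bits contribute $O(r^{1/4}v/r)$,

$$\bar f_{Z\cup D}\ge\Big(1-\frac{2|D|v}r\Big)\bar f_Z-\frac{8\delta|D|v}r-O(r^{-1/4}).$$

Iterating and using (18),

$$\bar f_{T\cup E_0}\ge p\eta-8\mu\delta-o(1)\ge\tfrac34p\eta-o(1).$$

For $i\in E_1$ we have $\rho_T(i)\le2M\ell/v$. Theorem 1 with $Z=T$ shows that all but $O(r^{1/4})$ of these bits have at most $2pv$ checks outside $\Gamma(T)$. Adding $E_1$ changes $f$ only on such checks. It therefore changes the mean by at most $4p\mu/R+o(1)\le p\eta/4+o(1)$. Consequently,

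$$\bar f_{T\cup e}\ge p\eta/2-o(1)>4\delta. \tag{19}$$

Let $Z=T\cup e$. The function $f_Z(x)$ vanishes on $\Gamma(T)$ and equals $(-1)^{s_x}$ elsewhere. So for $i\notin T'$,

$$\Delta_T(i;s)=\pm\sum_{x\in\Gamma(i)}f_{Z\setminus\{i\}}(x),$$

with the plus sign exactly when $i\in e$. By Theorem 1 and (19), the sum is positive for all but $O(r^{1/4})$ of these bits. After Step 1, the set $Q=e_1+E_0$ thus has $O(r^{1/4})$ bits, all outside $T'$.

Outside $\Gamma(T')$, the syndrome $s_1$ agrees with $\mathbf HQ$. Each $i\notin T'$ has at least $p_Mv$ checks there. At most $|Q|\ell=o(v)$ of them touch $Q\setminus\{i\}$. Step 2 therefore returns $e_2=Q$, so that $e_1+e_2=E_0$ and $s_2=\mathbf H(e\cap T')$.

By Theorem 2 (ii), the system in Step 3 has at most $2^M$ solutions. One of them is $e\cap T'$, and so $e$ is listed. □

*Proof of Theorem 4*:

(i) Apply the preceding proof with $2C$ in place of $C$, and let $M\ge2$ be the resulting constant. Let $e$ be a codeword of weight at most $2Cv$. Its syndrome is zero, so no gain is positive and $E_0=e_1+e_2=\emptyset$. Thus $e\subseteq F(Y')$, and by Theorem 2 (ii) it is a sum of at most $M$ of the $c_y$.

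Each $c_y$ has weight $2v$. By (F1), a sum of $m$ distinct ones has weight at least $2mv-2m^2\ell$, which exceeds $2v$ for $2\le m\le M$. The minimum distance is therefore $2v$.

(ii) Let $\nu(e)$ be the number of weight-$t$ vectors with the syndrome of $e$. Given the syndrome, these vectors are equally likely. The least DFR is thus $E[1-1/\nu(e)]$, and by Theorem 3 the stated rule attains it.

The number $\nu(e)-1$ counts the nonzero codewords $c$ with $|e\cap c|=|c|/2$. Such codewords have weight at most $2t$. If $t<v$, there are none.

Let $t\ge v$. The event $\mathcal E_y=\{|e\cap c_y|=v\}$ has probability

$$P_1=\binom{2v}v\binom{n-2v}{t-v}\Big/\binom nt=\binom{2v}{v}\frac{(t)_v\,(n-t)_v}{(n)_{2v}}=r^{-v/2}e^{O(v)},$$

where $(x)_k$ is the falling factorial and we used $v!\le(t)_v\le(Cv)^v$.

Let $\mathcal D$ be the event that $|e\cap F(Y)|\ge2v-M^2\ell$ for some $Y$ with $|Y|\le M$. Then

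$$\Pr(\mathcal D)\le(r+1)^M\,2^{4Mv}\,(t/n)^{2v-M^2\ell}=r^{-v+o(v)}.$$

If two different events $\mathcal E_y$ occur, then $\mathcal D$ occurs. It also occurs if $|e\cap c|=|c|/2$ for a sum $c$ of between $2$ and $M$ distinct $c_y$. By (i), outside $\mathcal D$ we therefore have

$$1-\frac1{\nu(e)}=\frac12\sum_y\mathbb 1\{\mathcal E_y\}.$$

The DFR equals $rP_1/2+O(r\Pr(\mathcal D))=(1+o(1))\,rP_1/2$, which is (7). □
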